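\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\less}{\smallsetminus}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Toric manifolds with a stem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fiber of the moment map of a symplectic toric manifold is a stem if all the other fibers are displaceable. McDuff proved that monotone toric manifolds of dimension at most six have a stem. We drop the assumption of monotonicity. In every dimension, a toric manifold with a stem is a monotone tower: an iterated bundle of monotone toric manifolds whose sizes increase from fiber to base. Conversely, a monotone tower has a stem whenever its stages satisfy the star Ewald condition. This classifies the toric manifolds with a stem in dimensions up to ten, and among generalized Bott manifolds in all dimensions. The fibers are displaced by probes that are deflected by symmetric probes, which are in turn deflected.
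\end{abstract}
\maketitle

\section{Introduction}

A closed symplectic toric manifold $(M^{2n},\omega)$ is determined by the image $\De\subset\R^n$ of its moment map $\Phi$. The fibers $L_u=\Phi^{-1}(u)$ over interior points are Lagrangian tori. Entov and Polterovich \cite{EP1} call a fiber a {\it stem} if each of the other fibers can be displaced from itself by a Hamiltonian isotopy, and they prove that a stem is never displaceable.\footnote{A fiber over $\partial\De$ looks like $\{0\}\times T^j\subset\C^{n-j}\times T^*T^j$ with $j<n$. A small translation displaces it, so only interior points matter.} This note asks which toric manifolds have a stem. Three examples show what to expect.

\smallskip\noindent$\bullet$
If $M$ is monotone, then $\De$ has a point at the same affine distance from all its facets. McDuff \cite[Theorem~1.1]{M1} proved that the fiber over this point is a stem when $\dim M\le6$.

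\smallskip\noindent$\bullet$
The Hirzebruch surface with polytope $0\le h\le2$, $0\le x\le w+mh$, where $m\ge0$ and $w>0$, has a stem unless $m=1$ and $w<1$. This is due to Abreu, Borman and McDuff \cite[\S2.3]{ABM}. In the exceptional case the bundle is twisted and its base is smaller than its fiber.

\smallskip\noindent$\bullet$
The prism $0\le h\le2$, $x_1,x_2\ge0$, $x_1+x_2\le w+4h$ describes a $\C P^1$-bundle over $\C P^2$. We shall see that it has a stem for every $w>0$. However, no probe displaces the points $x_1=x_2=(w+4h)/3$ with $w/2\le h<1$.

\smallskip
Most earlier work concerns the monotone case, where the question was raised in \cite{EP2}. McDuff \cite[Theorem~1.2]{M1} showed that probes displace all noncentral points of a monotone polytope exactly when it is {\it star Ewald}. A computation of Paffenholz, reported in \cite{M1,M2}, shows that this holds whenever $n\le5$, and fails for three polytopes with $n=6$. Further families of star Ewald polytopes were found by Crespo, Pelayo and Santos \cite{CPS}.

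We call $M$ a {\it monotone tower} if it is an iterated toric bundle whose successive fibers, the {\it stages}, are Fano, and if
$$[\omega]=S_1c_1(V_1)+\dots+S_pc_1(V_p),\qquad 0<S_1<\dots<S_p.$$
Here $V_j$ is the tangent bundle along the $j$th stage. The first stage is the innermost fiber and the last is the base. Definition~\ref{def:tower} gives the precise condition on $\De$. The towers with $p=1$ are the monotone manifolds.

\begin{thm}\label{thm:main}
A closed symplectic toric manifold of real dimension at most $10$ has a stem if and only if it is a monotone tower. The same holds in dimension $12$, except possibly for Paffenholz's three monotone manifolds, and in every dimension for generalized Bott manifolds.
\end{thm}

This follows from two results that hold in all dimensions.

\begin{thm}\label{thm:nec}
A closed symplectic toric manifold that is not a monotone tower has at least two nondisplaceable fibers.
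\end{thm}

\begin{thm}\label{thm:suf}
A monotone tower whose stages are star Ewald has a stem.
\end{thm}

Indeed, stages of complex dimension at most $3$ are star Ewald by \cite[Proposition~4.7]{M1}, and Paffenholz's computation covers the other stages that occur when $n\le6$. The polytope of a generalized Bott manifold is an iterated bundle of simplices. If it is a tower, then each stage is also such a bundle, since it has the fan of a face. The stages are then star Ewald by \cite[Proposition~1.4 and Lemma~5.2]{M1} and induction.

We expect every monotone tower to have a stem. We do not prove this when some stage fails the star Ewald condition.

Theorem~\ref{thm:nec} is proved in \S\ref{s:tower}. It rests on the Floer theory of Fukaya--Oh--Ohta--Ono \cite{FOOO}, in the combinatorial form given by Kim and Lee \cite{KL}. The idea of finding nondisplaceable fibers at the moments when a shrinking polytope changes shape is due to Gonz\'alez and Woodward \cite{GW}.

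Theorem~\ref{thm:suf} takes up \S\ref{s:join} and \S\ref{s:suf}. Its starting point is the deflection of a probe by a symmetric probe, from \cite{ABM}. The elementary moves of \S\ref{ss:moves} are Chekanov's \cite{Ch}, realized by symmetric probes as in Brendel \cite{B}. Usually these symmetric probes do not fit into $\De$, so we deflect them as well, and continue. The process ends because each one can run straight for a definite distance towards $\partial\De$.

\section{Networks of probes}

\subsection{Basic notions}
Write $\De=\{\ell_1,\dots,\ell_N\ge0\}$, where $\ell_i(x)=\kappa_i+\langle\nu_i,x\rangle$ and $\nu_i$ is the primitive inward normal to the facet $F_i$. For a vector $\la$ put $\la_i=\langle\nu_i,\la\rangle$. We identify a vertex with the set $\si$ of the $n$ facets through it. The edge vectors $e_l$, $l\in\si$, form the basis dual to the $\nu_l$.

The {\it depth} of a point is $d(x)=\min_i\ell_i(x)$. We set
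$$y_l=\ell_l-d,\qquad I(x)=\{l:y_l(x)=0\},\qquad \Om_J=\{x\in\De:I(x)=J\},$$
and write $\Om_i$ for $\Om_{\{i\}}$. Further, $\De^r=\{d\ge r\}$, and $v_\si^r$ is the point at which $\ell_l=r$ for all $l\in\si$.

A smooth polytope is {\it monotone} if, after a translation, all $\kappa_i=1$. It is {\it star Ewald} if for each nonempty set $I$ of facets with a common point there are $i\in I$ and $\la\in\Z^n$ such that
\begin{equation}\label{eq:ewald}
\la_i=1,\qquad \la_l=0\ \text{ for }l\in I\less\{i\},\qquad |\la_l|\le1\ \text{ for all }l.
\end{equation}
This is a restatement of \cite[Definition~3.5]{M1}.

A {\it line} is an affine map $\R\to\R^n$ with primitive integral velocity, or the image of such a map. All segments and planes have rational directions. Let $\Gg$ be the countable group of affine maps with linear part in $GL_n(\Z)$ and translation part in $(\sum\Z\kappa_i)^n$.

In our constructions a number is {\it generic} if it is transcendental over the field generated by the $\kappa_i$ and all numbers chosen before it. An affine subspace is {\it old} if it is defined over that field. Generic numbers are algebraically independent, so any one of them may be regarded as the last one chosen.

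\begin{lemma}\label{le:gen}
Let $x$ be an old line and let $\tau$ be generic. Let $X$ be a line through $x(\tau)$ that spans a plane $W$ with $x$. Then every old subspace containing $x(\tau)$ contains $x$. No point of $X$ is old. Every old line that meets $X$ lies in $W$, and no two distinct old lines meet at a point of $X$.
\end{lemma}
\begin{proof}
An old affine function that vanishes at $x(\tau)$ vanishes on $x$. The plane $W$ is old, and $\tau$ is the value on $X$ of an old affine function on $W$. Hence $X$ has no old point. The rest follows because intersections of old subspaces are old.
\end{proof}

\subsection{Deflection}
A {\it route} consists of times $s_0<\dots<s_k$ and lines $x_1,\dots,x_k$. Its {\it legs} are the segments $x_i([s_{i-1},s_i])$, and its length is $s_k-s_0$. The legs lie in the interior of $\De$, except that either end of the route may be {\it capped}. This means that it lies in the interior of a facet $F_j$ and that the velocity $\la$ there has $\la_j=\pm1$. A {\it mirror} is a route with two caps.

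For $0<i<k$ the route {\it jumps} from $z=x_i(s_i)$ to $z'=x_{i+1}(s_i)$. The jump is {\it regular} if every $R\in\Gg$ with $Rz=z'$ satisfies $Rx_i=x_{i+1}$. A jump at a generic time is regular. A mirror {\it bridges} the jump if $z,z'$ are interior points of its legs, placed symmetrically about its middle, and its leg at $z$ is not parallel to $x_i$.

\begin{defn}
A {\bf network} is a finite rooted tree of routes with regular jumps. Each route has one child for each of its jumps, and this child is a mirror that bridges the jump. All legs are disjoint, except that a child meets its parent at the two points of that jump.
\end{defn}

\begin{prop}\label{prop:net}
Suppose that the root of a network starts with a cap, and that $u$ is an interior point of one of its legs, less than halfway along the root. Then $L_u$ is displaceable.
\end{prop}
\begin{proof}
We treat each route after its children. We shall find $A_1={\rm id},A_2,\dots,A_k\in\Gg$ with $x_i=A_ix_1$. The {\it model} of the route is $T^n\times\R^n$, symplectically cut along the hyperplane of $F$ if the route starts with a cap on $F$, and along that of $A_k^{-1}F'$ if it ends with a cap on $F'$. Let $\Psi$ be its moment map, and put $\Lambda_s=\Psi^{-1}(x_1(s))$.

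Let $U$ be any neighborhood of the legs of the descendants of the route. We claim that a neighborhood of $\bigcup_s\Lambda_s$ has a symplectic embedding $\psi$ into $M$ with the following property. For $s\in[s_{i-1},s_i]$, either $\Phi\psi=A_i\Psi$ near $\Lambda_s$, or both $x_i(s)$ and $\Phi\psi(\Lambda_s)$ lie in $U$.

Over one leg, action-angle coordinates give such an embedding. Two of these differ near a regular fiber by the flow of a function of $\Psi$. Thus we may prescribe the germ at the start of the leg, and it is enough to pass one jump.

Apply the claim to the mirror that bridges this jump, using a neighborhood inside $U$ whose closure misses all legs outside its subtree. Let $\ell,\ell'$ be the facet functions of its model, let $\la$ be its initial velocity, and let $\pi:\R^n\to\R^{n-1}$ be an integral affine projection that sends its first line to $0$. Since $\ell+\ell'$ is a function of $\pi$, the model is a circle reduction of $\C^2\times T^*T^{n-1}$ in which $\ell=|w_1|^2$ and $\ell'=|w_2|^2$. The group $U(2)$ acts on it, preserving $\pi\Psi$. The exchange of $w_1$ and $w_2$ is the time-one map of a Hamiltonian $H$ of this action, and it covers the reflection
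$$\varsigma(x)=x+(\ell'(x)-\ell(x))\la,\qquad \varsigma\in\Gg.$$
Multiply $H$ by a cutoff function of $\pi\Psi$ that equals $1$ near $0$ and has very small support. We obtain a Hamiltonian diffeomorphism $\phi$ of $M$ with $\Phi\phi=R\Phi$ near $L_z$, where $R\in\Gg$ and $Rz=z'$. By regularity $Rx_i=x_{i+1}$. Put $A_{i+1}=RA_i$, compose the embedding over the last part of the incoming leg with $\phi$, and continue over the outgoing leg.

In the mirror's chart, $\pi\Psi$ takes the value $(s-s_i)\bar\mu$ on $\psi(\Lambda_s)$, both before and after the jump. Here $\bar\mu\ne0$ because the two legs at $z$ are not parallel. So these tori are pairwise disjoint. If the charts of the children are thin, they are disjoint and meet no other tori of the route. This proves the claim.

For the root, $L_u$ now corresponds to the product of a circle in a disc with the zero section of $T^*T^{n-1}$. The circle encloses less than half the area of the disc. We displace it there and cut off in the cotangent directions, as in \cite[Lemma~2.4]{M1}.
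\end{proof}

\section{Monotone towers}\label{s:tower}

\begin{defn}\label{def:tower}
Partition the facets of a smooth polytope $\De$ into sets $B_1,\dots,B_p$, and let $N_j$ be the span of the normals in $B_1\cup\dots\cup B_j$. This makes $\De$ a {\bf monotone tower} if the following hold.
\begin{itemize}
\item[(a)] The $\nu_i$, $i\in B_j$, project bijectively to the primitive normals in $N_j/N_{j-1}$ of a monotone polytope $\De_j$, the $j$th {\bf stage}.
\item[(b)] A set of facets has a common point if and only if, for each $j$, its part in $B_j$ has a common point in $\De_j$.
\item[(c)] There are a point $v_0$ and numbers $0<S_1<\dots<S_p$ with $\ell_i(v_0)=S_j$ for $i\in B_j$.
\end{itemize}
\end{defn}

We write $\widehat\De=\{x\in\De:\ell_i(x)=S_1,\ i\in B_1\}$. The normals in $B_1$ satisfy a relation with positive coefficients. So at any point outside the affine span of $\widehat\De$, some $\ell_i$ with $i\in B_1$ is less than $S_1$.

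\begin{lemma}\label{le:tower}
Let $\De$ be a monotone tower. Then $\widehat\De$ is a monotone tower with stages $\De_2,\dots,\De_p$, or a point if $p=1$. Moreover:

{\rm(i)} For $0\le r<S_1$ the polytope $\De^r$ has the same fan as $\De$. At $v_\si^{S_1}$ we have $\ell_l=S_1$ for $l\in\si\cup B_1$, and $\ell_l>S_1$ otherwise.

{\rm(ii)} Let $A=B_1\cup\dots\cup B_q$, $V=\si\less A$ and $0\le r\le S_1$. If $\ell_l(x)\ge r$ for $l\in A$ and $\ell_l(x)=r$ for $l\in V$, then $\ell_l(x)>r$ for all other $l$.

{\rm(iii)} If $p\ge2$, there are integers $\beta_l$ with $\sum\beta_l\nu_l=0$, $\sum\beta_l=0$ and $\sum\beta_l\kappa_l\ne0$.
\end{lemma}
\begin{proof}
By (b), the face cut out by $V$ meets no further facets except those in $A$. This proves (ii) whenever $\De^r$ has the fan of $\De$. The case $r=0$, $q=1$ identifies the vertices of $\widehat\De$ and proves the first statement.

We now use induction on $p$. Since $S_1<S_2$, the point $v_\si^{S_1}$ is a simple vertex of $\widehat\De^{S_1}$. This gives the second part of (i). The first follows because $\ell_l(v_\si^r)-r$ is affine in $r$. In (ii) with $r=S_1$, the point $x$ lies in the affine span of $\widehat\De$, and we apply (ii) to that tower.

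If (iii) failed, some point would be equidistant from all facets. The distance would be $S_1$, so the point would lie on all facets of $\widehat\De^{S_1}$. This is impossible.
\end{proof}

Call an interior point $u$ {\it balanced} if, for every $\la\ne0$, the minimum of $\ell_i(u)$ over the $i$ with $\la_i\ne0$ is attained at least twice. By \cite[Theorem~A and its corollary]{KL}, {\it the fiber over a balanced point is nondisplaceable}. The next lemma is a relative form of the maximin construction in \cite{FOOO}.

\begin{lemma}\label{le:bal}
Let $x$ be an interior point, and let $C\subset I(x)$ be a nonempty set each of whose normals lies in the span of the others. Then there is a balanced point $z$ with $d(z)=d(x)$ and $C\subset I(z)$.
\end{lemma}
\begin{proof}
Among the points of $\De$ with $\ell_i=d(x)$ for all $i\in C$, choose $z$ so that the list of the $\ell_l(z)$, in increasing order, is lexicographically largest. Then $d(z)=d(x)$. Let $\la\neq0$. If $\la_i\ne0$ for one $i\in C$, then this holds for at least two, and both attain the minimum. Otherwise we may move $z$ along $\pm\la$, and a unique minimum would allow us to increase the list.
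\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Maximizing over all of $\De$ in the same way gives a balanced point $v_0$. We assume that it is the only one, and prove by induction on $n$ that $\De$ is a tower.

Let $S_1=\max d$ and $P=\De^{S_1}$, and let $B_1$ consist of the $i$ with $\ell_i\equiv S_1$ on $P$. Then $I(v_0)=B_1$. The normals in $B_1$ span the annihilator $N_1$ of $P$ and satisfy a relation with all coefficients positive.

By Lemma~\ref{le:bal}, the normals in $I(x)$ are independent when $d(x)<S_1$. So, as $r$ increases, no further $\ell_l(v_\si^r)$ can reach $r$ before $r=S_1$. Thus $\De^r$ has the fan of $\De$ for $r<S_1$, and $P$ is the convex hull of the $v_\si^{S_1}$.

For $x\in P$, the normals in $I(x)\less B_1$ are independent modulo $N_1$. Otherwise we could apply Lemma~\ref{le:bal} to the union of $B_1$ with a minimal dependent subset, and obtain a second balanced point. Take $x=v_\si^{S_1}$. Since $\si\subset I(x)$ and $|\si\cap B_1|\le\dim N_1$, it follows that $\si\less B_1=I(x)\less B_1$. Moreover $\si\cap B_1$ gives a lattice basis of $N_1$, and $\si\less B_1$ gives one of the quotient. Hence $P$ is a smooth polytope with facets $l\notin B_1$ and vertices $\si\less B_1$.

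Let $V$ be a vertex of $P$. The face of $\De$ cut out by $V$ projects injectively into
$$\widetilde\De=\{\ell_i\ge0,\ i\in B_1\}\subset N_1^*.$$
Its image is defined by some of these same inequalities, and so equals $\widetilde\De$. Every $i\in B_1$ gives a facet of one such face. Therefore $\widetilde\De$ is a monotone polytope scaled by $S_1$, and the vertices of $\De$ are exactly the unions of a vertex of $\widetilde\De$ with a vertex of $P$.

If $P$ is a point we are done. Otherwise, every balanced point of $P$ is balanced for $\De$, because a vector not parallel to $P$ pairs nontrivially with at least two normals in $B_1$. So $P$ is a tower by induction. Its facet functions are the $\ell_l-S_1$, and hence $\De$ is a tower too.
\end{proof}

\section{Joining equivalent tracks}\label{s:join}

In this section $\De$ is a monotone tower with $n\ge3$ and $p\ge2$. The Ewald condition is not needed. Fix $b<S_1$. By Lemma~\ref{le:tower}(i) and compactness, there is $\theta>0$ such that each point of depth at most $b$ has $y_l>2\theta$ for all $l$ outside some vertex $\si$. Fix constants $0<\eta\ll\theta'\ll\theta$, with ratios depending only on the fan.

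\subsection{Tracks}
Suppose that a line $x$ stays in $\Om_J$, at depth at most $b$, for an interval of time. There the depth $r$ and the $y_l$ are affine functions of time, and we extend them affinely to all times. The $y_l$ generate a group $G$, which consists of the functions $\sum\beta_l\ell_l$ with $\beta_l\in\Z$ and $\sum\beta_l=0$. A {\it period} is a function
$$\textstyle\sum\beta_ly_l=\sum\beta_l(\kappa_l-r),\qquad\text{where }\sum\beta_l\nu_l=0.$$
Let $\Pi\subset G$ be the group of periods. It is generated by the edge lengths of $\De^r$, because the relations belonging to the edges express every normal in the basis at one vertex. It contains a nonzero constant by Lemma~\ref{le:tower}(iii). A positive relation gives a period with slope $\iota\ne0$ as a function of $r$. So the group $\Pi_r$ of values of the periods is dense when $r$ is generic.

The {\it coordinates} of $x$ at a vertex $\si\supset J$ are the $t=n-|J|$ functions $y_l$, $l\in\si\less J$. Two such vectors are {\it equivalent} if they differ by $GL_t(\Z)$ and by periods. The class of $x$ does not depend on $\si$. We define equivalence of points of the same depth in the same way.

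A {\it track} is a piece of a line that lies in some $\Om_i$ and is parametrized by depth. A route may traverse it in either direction. Equivalent tracks have the same group $G$ and differ by an element of $\Gg$. We write $G_r$ for the group of values of $G$ at $r$. A {\it representative at depth $r$} is an equivalent track defined at $r$.

\begin{lemma}\label{le:rep}
Let $t\ge2$, and let $\Gamma$ be generated by $\Pi_r$ and the entries of $z\in\R^t$. If $\Gamma$ is dense, then $z$ is equivalent to arbitrarily small positive vectors. If $\Gamma=\gamma\Z$ with $\gamma>0$, then $z$ is equivalent to $(\gamma,\dots,\gamma)$.

Consequently a track has a representative in $\Om_i$ at depth $r$ if $G_r$ is dense, or if $\Om_i$ has a point of depth $r$ whose coordinates lie in $G_r$.
\end{lemma}
\begin{proof}
In the dense case, $\Pi_r$ and a single entry, say $z_1$, already generate a dense group. Use it to make $z_2$ small and positive, and reduce the other entries modulo $z_2$. In the discrete case, first make $z_2=\dots=z_t=0$ by Euclid's algorithm, and then argue in the same way with $z_2=\gamma$.

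For the last statement with $G_r=\gamma\Z$, the given point has coordinates $m\gamma\mathbf n$, with $m\ge1$ and $\mathbf n$ primitive. The point with coordinates $\gamma\mathbf n$ lies in $\Om_i$ by convexity, and it is in the required class.
\end{proof}

A {\it handle} at a point is one of the $y_j$ such that $0<y_j<\eta/10$ and at most one other nonzero $y_l$ is smaller. A function is {\it steep} if its slope has absolute value at least $5$. A track is {\it steep} at a point if it has a steep handle there. It is {\it dense} if the constants in $G$ are dense in $\R$. Finally, an element of $G$ is {\it primitive} if it is an entry of some vector equivalent to the coordinate vector.

\begin{lemma}\label{le:dense}
{\rm(i)} In Lemma~\ref{le:gen}, every track on $X$ is dense.

{\rm(ii)} Suppose that a dense track has a primitive function of slope $k\ne0$. Then the numbers $r$ such that $\Pi_r$ is dense and some primitive function of slope $k$ vanishes at $r$ are dense in $\R$.

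{\rm(iii)} At each depth in $[0,b]$, a dense track has a steep representative outside any given finite union of segments.
\end{lemma}
\begin{proof}
(i) The differences $\nu_l-\nu_m$ span $\R^n$. So some $\sum\beta_l\ell_l$ with $\sum\beta_l=0$ is constant along $X$ but not along $x$. Its value at $x(\tau)$ is rationally independent of a nonzero constant period.

(ii) Let $f_1$ be the given function, and extend it to a vector $(f_1,\dots,f_t)$ in the class. If the constant periods are dense, add them to $f_1$. Otherwise they form a group $\pi_0\Z$, and the $r$ with $\Pi_r$ discrete lie in a single coset of $\pi_0\Q$. Choose constants $c_l\in\iota f_l+\Pi$. By density some $c_l\notin\pi_0\Q$. If $l\ge2$ use the functions $f_1+mc_l+m'\pi_0$, and if $l=1$ use $f_1+mc_1+c_2+m'\pi_0$. All of them are primitive, their zeros are dense, and at most one value of $m$ has to be discarded.

(iii) By adding a period we get a steep primitive function $\zeta$. By (ii) we may make it arbitrarily small and positive at the given depth. Make the other entries small, but larger than $\zeta$, by adding multiples of $\zeta$. The resulting points lie on infinitely many parallel lines, and the number on a line tends to infinity as $\zeta\to0$. Finitely many segments cannot contain them all.
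\end{proof}

Here is the main result of this section. We denote its statement by $E(\rho)$.

\begin{prop}\label{prop:join}
Let $\rho\le b$. Let $x,x'$ be equivalent tracks over an open interval $Q\subset(0,\rho)$, and let $K$ be a finite union of segments containing both. Then there are depths $\tau<\tau'$ in $Q$, an equivalent track $x''$ over $[\tau,\tau']$ that misses $K$, and two disjoint networks with the following properties. Their roots bridge regular jumps from $x$ to $x''$ at $\tau$ and from $x''$ to $x'$ at $\tau'$, and they meet $K\cup x''$ only at the four jump points.
\end{prop}

We then say that $x$ is {\it joined} to $x'$. Note that $E(\rho)$ allows us to {\it cap} a dense track at any depth below $\rho$, avoiding all legs constructed so far. Indeed, by Lemma~\ref{le:dense}(iii) and compactness, finitely many overlapping representatives cover the depths down to $0$, and we join them one after another. The distance from a point of the track to the new cap equals its depth.

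\subsection{Moves}\label{ss:moves}
Let $z\in\Om_J$, with $y_l(z)>\theta$ for $l\notin\si$. Choose $i\in J$, distinct $j,l\in\si\less J$, and $\epsilon\in\{0,\pm1\}$. Put
$$\la=e_i-e_j+\epsilon e_l,\qquad Rz=z+(\ell_j-\ell_i)(z)\,\la.$$
The reflection $R\in\Gg$ exchanges $\ell_i$ and $\ell_j$, and adds $\epsilon y_j(z)$ to $\ell_l$. We call the passage between $z$ and $Rz$, in either direction, a {\it move} with {\it step} $y_j$, provided that $y_j<\eta$ and $y_l+\epsilon y_j>0$. Its {\it chord} is the segment $[z,Rz]$.

A move preserves depth. Beyond each of its ends the chord continues as a descending track, since $|\la_m|\le1$ for $m\in\si$ and the other facets are far away. It does so until the depth has dropped by $3\eta$ or has reached $0$.

A move is {\it simple} if the nonzero coordinates that it leaves unchanged exceed half its step. When $|J|=1$, the chord of a simple move consists of a track in $\Om_i$, a point of $\Om_{\{i,j\}}$, and a track in $\Om_j$.

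A {\it chain} is a sequence of lines, each obtained from the previous one by a move at a given generic time. We always remove repetitions, so that the points of a chain at that time are distinct. By making the moves at successive generic times close to the given one, we turn a chain into a route with short legs.

Suppose that a line has a handle $\xi$ at a generic time, and fix an integer $D\ge1$ with $(2D+4)\xi<\eta$. Chains can carry out the following operations.

\step{(1)} Two moves with step $\xi$, one of them with $\epsilon=0$, replace another coordinate $f$ by $f\pm\xi$. We make the move with $\epsilon=0$ where $f$ is larger. First raise the coordinate smaller than $\xi$, if there is one. Then follow a staircase along the segment to a vertex $\si$ outside which $y_l>2\theta$. This leads to a {\it normal form}, in which all other coordinates lie in $[D\xi,(D+1)\xi)$. So from now on only their residues modulo $\xi$ matter.

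\step{(2)} In normal form, moves with $\epsilon=0$ rearrange the zeros and the coordinates arbitrarily among the facets in $\si$.

\step{(3)} One move adds one residue to another. To change the sign of a nonzero residue $f$, bring it into $(0,\xi)$ and make the moves
$$(\xi,f)\longrightarrow(\xi-f,f)\longrightarrow(\xi-f,\xi).$$
Thus we can apply any invertible integer matrix to the residues.

\step{(4)} Use (2) to place $f$ along a chosen edge, of length $L$, and then walk along that edge by (1). This is possible because the conditions $y_l>2\theta$ for its two ends cover the edge. At the far vertex $f$ is replaced by $L-f$ plus an integer combination of the other coordinates. By (3), we can therefore cross any edge while adding $L$ or $-L$ to one residue.

\medskip
In every line that occurs, $\xi$ is a coordinate or a sum of two. Every move either has step $\xi$ or takes place where all coordinates are less than $\eta$. If $D=1$, all the moves are simple.

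We shall also use the following observation.
\begin{itemize}
\item[(5)] On vectors with at least two entries, invertible integer matrices and edge crossings as in (4) connect any two equivalent vectors, at any two vertices.
\end{itemize}
Indeed, the sequence
$$(f,g)\to(f,g+L)\to(f+g+L,g+L)\to(f+g+L,g)\to(f+L,g)$$
crosses one edge and returns, and edge lengths generate $\Pi$.

\begin{lemma}\label{le:chain}
Two equivalent tracks that are steep at a generic depth are connected by a chain of simple moves. No chord is parallel to its track. Each move either has a steep step or takes place where all coordinates are less than $\eta$.
\end{lemma}
\begin{proof}
Take $D=1$. At a generic depth, each coset of $2\Pi$ contains steep functions with arbitrarily small positive value. We can add any element of $2\Pi$ to a residue, by walking to an edge, crossing it twice with the same sign, and walking back. Thus each of the given tracks is connected to one whose coordinates are all small and steep.

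In such a track we may change one coordinate while using the smallest of the others as handle. Hence all such tracks at one vertex that agree modulo $2\Pi$ are connected. In the same way we can perform elementary matrices and edge crossings on the whole coordinate vector modulo $2\Pi$. Now apply (5).

All handles used are steep, so each line has a coordinate with slope of absolute value at least $3$. On a track parallel to the chord, these slopes would be $0$, $-1$ or $-2$.
\end{proof}

\subsection{Skeletons}
If the edge $e_h$ at $\si$ ends on $F_{h'}$, we call $z\mapsto z+(\ell_{h'}-\ell_h)(z)e_h$ an {\it edge reflection}. It takes points near $v^r_\si$ to points of the same depth near the other end of the edge. Let $\Rr\subset\Gg$ be the finite set of all edge reflections and all reflections of moves.

A {\it skeleton} is a mirror with disjoint legs and with the following properties. Its two halves consist of equivalent tracks, and its middle lies inside one leg. At each jump both tracks are steep, and the depth of the jump may be varied slightly. Finally:
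\begin{itemize}
\item[$(*)$] no element of $\Rr$ exchanges two of its points of equal depth, one on each half, unless both lie on the middle leg.
\end{itemize}

\begin{lemma}\label{le:skel}
Let $x,x''$ be equivalent tracks over an open interval $Q\subset(0,b)$. Suppose that all coordinates of $x''$ are less than $\eta/10$, and that $x''\notin\{x\}\cup\Rr x$. Let $K$ be a finite union of segments containing both, and let $W_0$ be a plane.

Then, for some generic $\tau\in Q$, there is a skeleton that passes through $x(\tau)$ and $x''(\tau)$ and otherwise misses $K$. Its greatest depth lies in $Q$, and its leg at $x(\tau)$ spans with $x$ a plane different from $W_0$.
\end{lemma}
\begin{proof}
Say $x\subset\Om_i$, and let $g\in\Gg$ be the map given by the equivalence, so that $gx=x''$. Choose an integer vector $w$ with $w_i=0$, along which all coordinates at the vertices of $F_i$ vary, as do the pullbacks by $g$ of the coordinates of $x''$. We also require that the plane $x+\R w$ differs from $W_0$ and contains no line of $K$ other than $x$. This is possible because $n\ge3$.

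Let $\mu_0$ be the velocity of a track in $\Om_i$ with a coordinate of slope $-2$. Put $\mu=\mu_0+m\iota w$ with $m$ large. Let $X$ be the track with velocity $\mu$ through a generic point $x(\tau)$. It is dense, and it meets $K$ only at $x(\tau)$. It leaves $\Om_i$ in both directions at depths close to $\tau$, and it is steep just before it does so. We stop it at these two steep points. The track $gX$ is steep at $x''(\tau)$, and we keep a short piece of it.

The track $X$ has a primitive function of slope $-2$. By Lemma~\ref{le:dense}(ii), there is one, $\xi$, that vanishes at a depth $r_*\in Q$ greater than those of $X$, with $\Pi_{r_*}$ dense. We may assume that $K$ has only finitely many points of depth $r_*$. Complete $\xi$ to an equivalent vector whose other entries are small and positive at $r_*$ and have very large slopes. The corresponding track reaches some $\Om_{\{i,j\}}$ at depth $r_*$, at a point that we may choose outside $K$. Since $\xi$ has slope $-2$, its line continues as a descending track in $\Om_j$. This track is also steep. Its coordinates are $\xi$ and the other entries shifted by multiples of $\xi$, so it is equivalent to $X$. A short piece of this line is the middle leg.

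Put $X$ on one half and $gX$ on the other. Fill in the remaining depths of the first half, and then of the second, by Lemma~\ref{le:dense}(iii) and compactness. In doing so, avoid $K$, the part of the other half already chosen, and the images of that part under $\Rr$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:join}}
The statement $E(0)$ is empty. We assume $E(\rho)$ and prove $E(\min(\rho+\eta,b))$.

\step{Step 1:} {\it Two generations of skeletons.}
Near a generic depth in $Q$, choose an equivalent track $x''$ with small coordinates, outside $K$ and its images under $\Rr$. Add it to $K$. Lemma~\ref{le:skel} gives disjoint skeletons that bridge jumps from $x$ to $x''$ and from $x''$ to $x'$. These form the first generation.

Treat each of their jumps in the same way, inserting an intermediate track and two skeletons of the second generation. At each stage avoid all previous legs. Condition $(*)$ is preserved. By Lemma~\ref{le:gen}, lines of different skeletons are never related by $\Gg$.

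Let $\Pp$ be the family of planes that contain a $\Gg$-image of a line of $K$. It is $\Gg$-invariant, and its members are old. By Lemma~\ref{le:gen}, a track of the first generation lies in at most one of them. Take this plane as $W_0$ when constructing the second generation. Then no track of the second generation lies in a plane of $\Pp$.

\step{Step 2:} {\it Chains.}
Replace each jump of the second generation by a chain from Lemma~\ref{le:chain}, at its own generic depth. The points of the chain miss $K$ and the other skeletons.

The chain may, however, contain the track $C$ of the other half of the same skeleton. Suppose that, in the direction of descent, it leads from $A$ through $C$ to $B$. In that case we first take the other half from $C$ to $B$, and then take the first half from $A$ to $C$. This exchanges the lower parts of the two halves. The result is still a mirror, in which points of equal depth are symmetric.

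Now make all the moves at generic times, in very short windows around the depths of their chains. Extend each chord at both ends until the depth has dropped by about $2\eta$ or has reached $0$. Call the resulting segments {\it rods}, and regard each as a route of its own. We choose their free ends outside all other lines. Lines of different routes are still unrelated by $\Gg$.

\step{Step 3:} {\it Crossings.}
Fix a rod $X$, and let $W$ be the plane that it spans with its track. Regard the time of its move as the last generic number chosen. Then all other lines, and their $\Gg$-images, are old.

Suppose that $X$ meets another leg $Y$ at a point $z$ that is not one of its two jump points. By Lemma~\ref{le:gen}, we have $Y\subset W$, and no other old line passes through $z$. Since $W\notin\Pp$, the leg $Y$ is not in $K$. So $Y$ consists of tracks and at most one further point. As $z$ is not old, it is an interior point of a track of $Y$.

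If $Y$ belongs to the second generation, then $d(z)$ is in none of the windows of its route. To see this, shrink all windows to points. The route of $Y$ has finitely many points at the depths of its chains. For any chain other than that of $X$, genericity shows that $X$ misses these points. At the depth of its own chain, $X$ has only its two jump points, and near them the route runs along the two adjacent lines. The assertion follows once the windows are short enough. Hence $(*)$ holds at depth $d(z)$ whenever $Y$ is not a rod.

\step{Step 4:} {\it Detours.}
For each rod $X$ we choose one reflection $R'\in\Rr$ whose direction $\la'$ is not parallel to $W$. Let $\si,i,j,\la$ be the data of its move.

If all coordinates at the move are at most $\theta'$, use an edge reflection whose direction $e_h$ is not parallel to $W$. This exists because $n\ge3$. Otherwise some coordinate $y_l$ exceeds $\theta'$, and the step is steep. Then $\ell_i+\ell_j$ is not constant on $W$. Choose $\la'\ne\la$ among $e_i-e_j$ and $e_i-e_j+e_l$. Since $\ell_i+\ell_j$ is constant along both $\la$ and $\la'$, the vector $\la'$ is not parallel to $W$.

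In either case, for a crossing $z$ on $X$, the point $R'z$ has the same depth as $z$ and lies outside $W$. The segment $[z,R'z]$ extends at both ends to descending tracks, which continue until the depth is $d(z)-2\eta$ or $0$. Once these are capped, $z$ and $R'z$ will be symmetric on the resulting mirror. The same holds for points of $X$ near $z$.

We claim that $R'z$ lies on no leg and not in $K$. It is not on $X$. If it lay on another segment $Y_2$, then the old line $R'Y_2$ would pass through $z$, and so would be the line of $Y$. Thus $Y_2$ and $Y$ would belong to the same route. By $(*)$, or because that route is a rod, the points $z$ and $R'z$ would lie on a single leg. Then $R'z\in W$, a contradiction.

Assign each crossing to its rod. If two rods cross, use the later one in a fixed order. The points $R'z$ are then distinct. Indeed, two crossings related by $\Gg$ involve the same pair of routes, by Lemma~\ref{le:gen}, and so they are assigned the same reflection.

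Now replace a short piece of $X$ around each of its crossings by its image under $R'$. Let the ends $z^\pm$ of this piece be generic, and bridge the two new jumps by the segments $[z^\pm,R'z^\pm]$, extended as above. These segments lie in the plane $X+\R\la'$. That plane contains no old line, since otherwise it would be old, and hence equal to $W$. So by genericity the new segments meet other legs only at their jump points. Those belonging to one rod are parallel and distinct. Those belonging to different rods are disjoint by the same argument about old lines. No crossings remain.

\step{Step 5:} {\it Caps.}
The free ends of the rods and of the new segments lie at depths below $\rho$. They are dense tracks by Lemma~\ref{le:dense}(i). Cap them one at a time using $E(\rho)$. Every jump is now regular and bridged, and we have the required networks. \qed

\section{Displacing the fibers of a tower}\label{s:suf}

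We prove Theorem~\ref{thm:suf} by induction on $p$. Let $u\ne v_0$ be an interior point. If $u\in\widehat\De$, its fiber is displaceable in the toric manifold of $\widehat\De$. This manifold is a reduction of $M$ by a free torus action, so the displacement lifts to $M$; compare \cite{AM}.

We may therefore assume that $a:=d(u)<S_1$. Put $I=I(u)$, $k=|I|$ and $t=n-k$. Let $B_q$ be the last set in the partition that meets $I$, and put $A=B_1\cup\dots\cup B_q$. Choose a vertex $\si\supset I$, and put $V=\si\less A$. Applying \eqref{eq:ewald} to $\De_q$ gives a facet in $I\cap B_q$, say $F_1$, and a vector $\la\in\Z^n$ that annihilates $N_{q-1}$ and satisfies
$$\la_1=1,\quad \la_l=0\ \ (l\in I\less\{1\}),\quad |\la_l|\le1\ \ (l\in A),\quad \la_l=-1\ \ (l\in V).$$
If $q=p$, the probe from $F_1$ with direction $\la$ displaces $u$. So let $q<p$.

\subsection{The case $t=1$}
Here $\De_p$ is an interval. The plane $\{\ell_l=a,\ l\in I\less\{1\}\}$ meets $\De$ in a trapezoid
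$$0\le h\le H,\qquad 0\le x\le w+mh,\qquad\text{where }h=\ell_1\text{ and }H>2a.$$
Each open side lies in the interior of a facet of $\De$. For the top side, this follows from the bounds on $\la$ and the simplicity of $\De^a$. We argue as in \cite{ABM}.

Write $u=(x_0,a)$. A horizontal probe displaces $u$ unless $2x_0=w+ma$, so assume this equation. If $|m|\le1$, then $x_0>a$ implies $x_0<w$, and the vertical probe displaces $u$. If $|m|\ge2$, take an integer $j$ strictly between $0$ and $m$, and a generic segment with direction $(j,1)$ from the bottom to the top. Use it to deflect the horizontal line through $u$ to height $H-a$. Since $j\ne0,m$, this changes the length on one side of $u$. So $u$ is not the middle of the resulting mirror, and Proposition~\ref{prop:net} applies.

\subsection{The backward route}
From now on $t\ge2$, so that \S\ref{s:join} applies for every $b<S_1$. By \eqref{eq:ewald} for $\De_p$, each vertex of $\De$ has an {\it Ewald edge} $e_h$ with $h\in B_p$. This means that $|(e_h)_l|\le1$ for all $l$, and $(e_h)_l=0$ for $l\notin B_p$.

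We shall construct the legs of a {\it forward route} of length greater than $a$. It starts at $u=x(0)$, along a line $x$ whose continuation to small negative times is a track. Its points of depth less than $a$ lie on its last leg and stay away from $u$. Since $d$ is concave, there is at most one of them at each depth. We shall also arrange that the track $x$ satisfies
\begin{equation}\label{eq:small}
G_r\cap(0,S_1-r]\ne\emptyset\qquad\text{for }0\le r<a.
\end{equation}

Then $x$ has representatives in two different regions $\Om_i$ at each depth $r<a$. This is clear if $G_r$ is dense. If $G_r=\gamma\Z$, then $r+\gamma\le S_1$. For a vertex $\si'$ with Ewald edge $e_h$, Lemma~\ref{le:tower}(i) shows that
$$v_{\si'}^{r+\gamma}-\gamma e_h\in\Om_h.$$
This point has depth $r$ and coordinates $(\gamma,\dots,\gamma)$, so Lemma~\ref{le:rep} applies. A vertex outside $F_h$ gives a second region.

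We can therefore cover the depths from $a$ down to $0$ by representatives that miss the forward route, starting with $x$ itself. Joining them by Proposition~\ref{prop:join} gives a cap at distance $a$ from $u$. Once the jumps of the forward route are bridged too, Proposition~\ref{prop:net} displaces $L_u$. In all cases we choose the legs of the root first and apply Proposition~\ref{prop:join} afterwards.

\subsection{The last leg}
Let $C$ be the group generated by all the $y_l(u)$. It contains $\Pi_a$.

If $C$ is dense, Lemma~\ref{le:rep} gives a point $u^*$ equivalent to $u$ and very close to a vertex of $\De^a$. We may arrange that $h\in I(u^*)$, where $e_h$ is an Ewald edge at that vertex. Put $T(s)=u^*+se_h$. This line stays in the interior of $\De$ for $0\le s\le a$. It misses $u$, which is not near an edge of $\De^a$.

If $C=c\Z$ with $c>0$, let $T$ be the line with
\begin{equation}\label{eq:T}
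\ell_l(T(s))=\ell_l(u)+s\la_l\ \ (l\in A),\qquad \ell_l(T(s))=a+c-s\ \ (l\in V).
\end{equation}
Put $s_*=c$ if $k\ge2$, and $s_*=c/2$ if $k=1$. For $s\ge s_*$ we have $\ell_l(T(s))\ge a+c-s$ for all $l\in A$. In particular $a+c-s_*\le S_1$. By Lemma~\ref{le:tower}(ii), the point $T(s)$ has depth $a+c-s$ for $s_*\le s<a+c$. Just before $s_*$ it lies in $\Om_{I\less\{1\}}$ if $k\ge2$, and in $\Om_1$ if $k=1$.

\subsection{The case $k=1$}
Suppose first that $C$ is dense. Let $x$ be a track through $u$ equivalent to $T$, and join it to $T$ at a depth just above $a$. At depth $r$, each coordinate of $T$ equals $a-r$ plus a very small positive number. This proves \eqref{eq:small}.

Now let $C=c\Z$. Regard $T$ as a track just before $s=c/2$, with $r=a+s$. We first check \eqref{eq:small} for its group, changing $T$ if necessary.

If $q>1$, choose $l\in B_1$ with $\ell_l(u)\le S_1$. Then $y_l=\ell_l(u)-r$ is the required element. If $q=1$, the edge $e_1$ at $\si$ has length $m(S_1-r)$ in $\De^r$, for some integer $m\ge1$. When $m=1$, this period is the required element.

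It remains to treat $q=1$ and $m\ge2$. Consider
$$T_0(s)=v_\si^{a+c-s}+(2s-c)e_1.$$
For $c/2\le s<a+c$ this point lies on the edge $e_1$ of $\De^{a+c-s}$, because $a+c/2\le S_1$. Just before $c/2$, the line $T_0$ is a track in $\Om_1$ with all coordinates equal to $c-2s$. This is clear when $a+c/2<S_1$. When equality holds, \eqref{eq:T} forces $y_l(u)=c$ and $\la_l=-1$ for all $l\in B_1\less\{1\}$, so that $T_0=T$.

Let $e_h$ be an Ewald edge at $\si$. Its length at depth $a+s$ is a period $L+j(c/2-s)$, where $L>0$, $j\in\Z$ and $L+jc/2\in c\Z$. There are two possibilities.

\smallskip\noindent$\bullet$
If $L\le c$, replace $T$ by $T_0$. Either $L=c/2$, or $L=c$ and $j$ is even. In both cases the constant $c$ is an integer combination of this period and $c-2s$.

\smallskip\noindent$\bullet$
If $L>c$, replace $T$ by $T_0+ce_h$. This is still a track just before $c/2$, and it has both $c-2s$ and $2c-2s$ as coordinates. It stays in the interior of $\De$ for $c/2\le s\le\max(a,c/2)$. Indeed, the shift lowers only the $\ell_l$ with $l\in B_p\less\si$, and lowers them by at most $c$, while on $T_0$ they exceed $a+c-s$.

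\smallskip
In both cases $G_r$ contains $c$ and $2(a-r)$. The smaller of these is at most $c/2+a-r\le S_1-r$. This proves \eqref{eq:small}.

For each of our choices of $T$, we have $c-2s\in G$ and $G_a=c\Z$. By Lemma~\ref{le:rep}, there is an equivalent track $x$ through $u$. For $0<s<c/2$, the point
$$(1-2s/c)\,u+(2s/c)\,v_\si^{a+c/2}$$
lies in $\Om_1$, has depth $a+s$, and has coordinates in $(c-2s)\Z$. So by Lemma~\ref{le:rep} there are representatives in $\Om_1$ at all these depths. They miss the part $s\ge c/2$ of $T$, which lies outside $\Om_1$. Joining finitely many of them leads from $x$ to $T$, and completes the forward route.

\subsection{The case $k\ge2$}
Take $x(s)=u+s\la$. At negative times one of its coordinates is $a-r$, so \eqref{eq:small} holds. The forward route will stay at depth $a$ until it reaches a point $w\ne u$ of $T$, after which it descends along $T$. Its jumps will be moves.

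It suffices to make the legs disjoint and the chords disjoint. Indeed, exactly $k-2$ of the $\ell_l$ equal $a$ at an interior point of a chord, and the others are larger. So these points miss the legs. Both ends of a chord continue as dense tracks, which we cap by Proposition~\ref{prop:join}. The resulting mirror bridges the move.

\step{Step 1:} {\it A route from an equivalent point $u^*$.}
If $C$ is dense, use $u^*$ and $T$ as above.

If $C=c\Z$, write $(y_l(u))_{l\in V}=mc\,\mathbf n$, with $m\ge1$ and $\mathbf n$ primitive. Define $u^*$ by changing these coordinates to $c\mathbf n$ and keeping the $\ell_l$, $l\in A$. Then $I(u^*)=I$ by Lemma~\ref{le:tower}(ii) and convexity, and $u^*$ is equivalent to $u$ by Lemma~\ref{le:rep}.

Follow the straight line from $u^*$ to $w=T(c)$. Its $V$-coordinates are $(c-s)\mathbf n$. Close to $w$, use pairs of moves to run Euclid's algorithm from $\mathbf n$ to $(1,\dots,1)$. This turns the line into $T$. All the lines involved pass through $w$ at time $c$. Make the moves at generic times $c-\delta_1,c-\delta_2,\dots$, where $\delta_1\gg\delta_2\gg\cdots$. Then the legs lie on different rays from $w$, and the chords lie at different scales, so both are disjoint.

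\step{Step 2:} {\it Starting from $u$.}
We may assume that $u\ne u^*$. Let $x^*$ be the first line of Step~1. For small $s>0$, both $x$ and $x^*$ have the handle $s$, and their $t\ge2$ residues are equivalent. By (5), a fixed finite list of the operations (2)--(4) connects their normal forms. Choose $D$ larger than all the slopes of the $\ell_l$ along $T$, in absolute value. Then carry out these operations at a very small generic time $s$.

The constant terms of all coordinates in this chain lie in a finite set that does not depend on $s$. As $s\to0$, its points and chords approach the union of the edges of $\De^a$ with the closed $t$-dimensional faces through $u$ and $u^*$. So they miss the chords of Step~1, and they can meet the other legs only near $u$, $u^*$ or $w$.

Near $u$ or $u^*$ the handle is the only small coordinate. So a point of the chain that lies on $x$ or $x^*$ there is its first or last point. If a point of the chain lies on $T$ near $w$, then by genericity its whole line lies along $T$, and has slopes less than $D$ in absolute value. This cannot happen in the initial and final staircases, whose lines pass through $u$ or $u^*$ at time $0$. Every other line has a coordinate in $[Ds,(D+1)s)$. For small $s$, such a coordinate has slope at least $D$ in absolute value. Hence the legs are disjoint.

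Finally, suppose that two chords of the chain meet. By Lemma~\ref{le:gen} they are not parallel, and they lie in one plane with their adjacent lines. If both moves exchange the same pair $\ell_i,\ell_j$, then $\ell_i+\ell_j$ is constant on this plane. The step is then a positive constant from our finite set. This is impossible, since the step is $O(s)$.

Otherwise the two moves involve at least three facets. The direction of the plane is spanned by those of the chords, so the velocities of the adjacent lines are bounded independently of $s$. Their coordinates of size $O(s)$ must therefore vanish at time $0$. Thus the plane contains a point at which all the facets involved have $\ell_l=a$. The inequalities $\ell_l\ge a$ for these facets define a convex cone in the plane. Each adjacent line gives a boundary ray of this cone, on which exactly one of the inequalities is an equality. We obtain at least three boundary rays, which is absurd.

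This completes the proof of Theorem~\ref{thm:suf}. \qed

\end{document}
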